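# A short proof of finite-temperature universality for the massive Dirac spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann and Würfel showed that, below the chiral transition, the microscopic correlations of the chiral Gaussian unitary ensemble with massive flavours and arbitrary topology do not depend on a deterministic shift modelling temperature. They also showed that four known formulas for these correlations agree. We give a short proof of both statements. It uses no averages of characteristic polynomials, no saddle-point expansion and no asymptotics of orthogonal polynomials. It also gives an error bound that is uniform in the shift.

## 1. Previous results and what is new

Let $n$ be the number of flavours, $\nu$ the topological index and $k$ the order of the correlation function.

At zero temperature, Damgaard and Nishigaki [DN] and Wilke, Guhr and Wettig [WGW] expressed the limiting kernel by a determinant of size $n+2$. Akemann and Damgaard [AD] expressed the correlations by a partition function with $n+2k$ flavours.

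At non-zero temperature, the case $n=0$ was treated in [GW, JSV]. Rigorous limits for $n=0$ are in [KMW, FL], for shifts whose singular values are all, or all but finitely many, equal. For $n>0$ and $\nu=0$, Seif, Wettig and Guhr [SWG] used supersymmetry to obtain a determinant of size $n+k$.

The general result is due to Akemann and Würfel [AW]. They found the limiting kernel for all $n$ and $\nu$ as a determinant of size $n+1$, and proved it equivalent to the three earlier formulas. I know of no other proof in this generality. The recent work [CZ] on double contour kernels treats a different class of ensembles.

The main contribution here is a simpler proof of the theorem of [AW].

| Step | In [AW] | Here |
|---|---|---|
| Massive kernel at finite $N$ | Residue of an averaged ratio of characteristic polynomials, reweighting, and the formulas of [ASW] | An interpolation problem (§3.1) |
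| Limit without flavours | Two coupled saddle-point expansions | A residue identity, bounded in absolute value (§3.3) |
| Limit of the mass terms | A degenerate determinant, resolved by Hermite polynomials and repeated integration by parts | An orthogonal projection does not increase norms (§3.4) |
| Equivalence of the four formulas | The zero-temperature theory, two uses of the theorem of [AV], Laguerre asymptotics, and the consistency conditions of [AD, BMM] | Column operations on one determinant (§4) |

The conclusion is also stronger. It has a non-asymptotic error bound. It allows the condensate to tend to zero, and it allows the masses and the singular values of the shift to vanish or coincide. In particular, zero temperature is a special case.

Several ideas are borrowed.

- Hankel inversion and Lagrange interpolation give the $n=0$ kernel in [DF, FL].
- Extracting the Bessel kernel as a residue is the device of [FGS, AW].
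- Imposing divisibility by a bordered determinant goes back to Christoffel.
- Lemma 3 is an instance of "best local approximation" [CSS].
- Identities like Theorem 2 are known in algebraic combinatorics; see [R] for work of Okada and Lascoux.

All of these steps are proved below in the form needed.

## 2. Statement

### The model

Fix integers $n,\nu\ge0$ and masses $m_1,\dots,m_n\ge0$. Let $A$ be a deterministic complex $N\times(N+\nu)$ matrix. Let $W$ be a random complex matrix of the same size, with density proportional to
$$e^{-\operatorname{Tr}WW^*}\prod_{i=1}^n\det\big(m_i^2+(W+A)(W+A)^*\big).$$
Let $Na_1,\dots,Na_N\ge0$ be the eigenvalues of $AA^*$. As in [AW], assume that $t_c:=\frac1N\sum_l a_l^{-1}>1$; we allow $t_c=\infty$. The condensate $\Xi$ is the unique positive solution of
$$\frac1N\sum_{l=1}^N\frac1{a_l+\Xi}=1.$$
Put
$$p_l=\frac{\Xi}{a_l+\Xi}\in(0,1],\qquad \tau=N\Xi=\sum_l p_l,\qquad \sigma=\Big(\sum_l p_l^2\Big)^{1/2}.$$
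By Cauchy–Schwarz, $\sigma\ge\sqrt N\,\Xi$.

Multiply the singular values of $W+A$ by $2\sqrt\tau$, and let $\rho_{k}^N(\zeta_1,\dots,\zeta_k)$ be the $k$-point correlation function of the resulting points. Scale the masses in the same way, and write
$$\mu_i=2\sqrt\tau\,m_i,\qquad w_i=-\mu_i^2,\qquad Q(x)=\prod_{i=1}^n(x-w_i).$$
We work in the variable $x=\zeta^2$, with the measure $d\lambda(x)=\frac12x^\nu dx=\zeta^{2\nu+1}d\zeta$ on $(0,\infty)$.

### The limit

Define the entire functions
$$\phi(x)=x^{-\nu/2}J_\nu(\sqrt x)=2^{-\nu}\sum_{l\ge0}\frac{(-x/4)^l}{l!\,(l+\nu)!},$$
$$f_j(x)=(-2\partial_t)^j\phi(xt)\big|_{t=1}=x^{(j-\nu)/2}J_{\nu+j}(\sqrt x).$$
The three-term recurrence and Lommel's integral for Bessel functions [DLMF, §§10.6, 10.22] read
$$f_{j+2}(x)=2(\nu+j+1)f_{j+1}(x)-xf_j(x),\tag{1}$$
$$B(x,y):=\int_0^1\phi(xt)\phi(yt)\,d\lambda(t)=\frac{f_1(x)f_0(y)-f_0(x)f_1(y)}{x-y}.\tag{2}$$
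For $z=(z_1,\dots,z_m)$ let
$$\Delta(z)=\prod_{i<j}(z_j-z_i),\qquad D_m(z)=\det[f_{j-1}(z_i)]_{i,j=1}^m,\qquad Z_m(z)=\frac{D_m(z)}{\Delta(z)}.$$
The function $Z_m$ is entire and symmetric, and $D_0=Z_0=1$.

In block matrices the indices run over $i=1,\dots,n$, $\ j=0,\dots,n-1$ and $\alpha,\beta=1,\dots,k$. Define
$$K(x,y)=\frac1{D_n(w)}\det\begin{pmatrix}B(x,y)&f_j(x)\\ B(w_i,y)&f_j(w_i)\end{pmatrix}.\tag{3}$$
We show in §3.5 that $Z_n(w)>0$ and that (3) extends continuously to coinciding masses.

**Theorem 1 (universality).** *Fix $n,\nu,k$ and $R>0$. There are constants $C,\sigma_0$, depending only on these, such that the following holds for every $N$, every $A$ with $t_c>1$ and $\sigma>\sigma_0$, and all $\mu_i^2\in[0,R]$.*

*(a) If the $a_l$ are distinct, the squared rescaled singular values form a determinantal process. It has a kernel $K_N$ with respect to $\lambda$ such that*
$$|K_N(x,y)-K(x,y)|\le C/\sigma\qquad(0\le x,y\le R).$$

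*(b) Whether or not the $a_l$ are distinct, for $0<\zeta_\alpha\le\sqrt R$,*
$$\Big|\rho_k^N(\zeta_1,\dots,\zeta_k)-\prod_\alpha\zeta_\alpha^{2\nu+1}\,\det[K(\zeta_\alpha^2,\zeta_\beta^2)]\Big|\le\frac C\sigma\le\frac{C}{\sqrt N\,\Xi}.$$

**Theorem 2 (equivalence).** *For $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_k)$,*
$$\begin{aligned}\det[K(x_\alpha,y_\beta)]&=\frac1{D_n(w)}\det\begin{pmatrix}B(x_\alpha,y_\beta)&f_j(x_\alpha)\\ B(w_i,y_\beta)&f_j(w_i)\end{pmatrix}\\ &=\Delta(x)\Delta(y)\prod_\alpha Q(x_\alpha)\;\frac{Z_{n+2k}(x,y,w)}{Z_n(w)}.\end{aligned}\tag{4}$$

### These theorems contain the result of [AW]

The translation into the usual notation is
$$f_j(\zeta^2)=\zeta^{-\nu}\zeta^jJ_{\nu+j}(\zeta),\qquad f_j(-\mu^2)=\mu^{-\nu}(-\mu)^jI_{\nu+j}(\mu),$$
$$\mathcal B_{JJ}(\zeta,\eta)=(\zeta\eta)^\nu B(\zeta^2,\eta^2),\qquad \mathcal B_{IJ}(\mu,\eta)=(\mu\eta)^\nu B(-\mu^2,\eta^2).$$
The Jacobian $\sqrt{\zeta\eta}$ is kept outside the determinants, so it is not included in $\mathcal B_{JJ}$. The finite-volume partition function is $\mathcal Z_\nu^{(n)}(\mu)=Z_n(w)\prod_i\mu_i^\nu$. The four formulas are then as follows.

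1. The kernel of [AW] is $(\zeta\eta)^{\nu+1/2}K(\zeta^2,\eta^2)$.
2. The formula of [SWG], extended to all $\nu$, is the second expression in (4) at $x_\alpha=y_\alpha=\zeta_\alpha^2$, multiplied by $\prod_\alpha\zeta_\alpha^{2\nu+1}$.
3. The formula of [AD] comes in the same way from the third expression in (4).
4. Since $\Delta(x,y,w)=(y-x)Q(x)Q(y)\Delta(w)$ for $k=1$, that case of (4) gives
$$\sqrt{\frac{Q(y)}{Q(x)}}\;K(x,y)=\frac{D_{n+2}(x,y,w)}{(y-x)\sqrt{Q(x)Q(y)}\,D_n(w)}.$$
At $x=\zeta^2$, $y=\eta^2$, the right side times $(\zeta\eta)^{\nu+1/2}$ is the zero-temperature kernel of [DN, WGW]. The factor $\sqrt{Q(y)/Q(x)}$ cancels in all correlation functions.

In [AW], $\Xi$ is treated as a fixed positive number as $N\to\infty$. Theorem 1 covers this case with error $O(N^{-1/2})$, and it gives convergence whenever $\sqrt N\,\Xi\to\infty$. If all $a_l=a<1$, then $\sigma=\sqrt N(1-a)$. So the theorem reaches the critical window $1-a\asymp N^{-1/2}$, where a different kernel appears [FL, Theorem 1.2].

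The inequality $t_c>1$ for each $N$ would not suffice on its own. Take $n=0$, $a_1=1/(2N)$ and $a_l\ge N^2$ for $l\ge2$. Then $t_c\ge2$ and $\tau\ge\frac12$, but by Weyl's inequality all rescaled singular values except one tend to infinity in probability.

## 3. Proof of Theorem 1

We quote two classical facts from random matrix theory. Both are also starting points of [AW].

**(F1) The non-central Wishart density** ([DF]; [FL, §2.1]). For $n=0$ and distinct $a_l$, the squared singular values $\xi_1,\dots,\xi_N$ of $W+A$ have Lebesgue density proportional to
$$\Delta(\xi)\,\det[\phi(-4Na_l\xi_m)]_{l,m=1}^N\prod_m\xi_m^\nu e^{-\xi_m}.$$

**(F2) Biorthogonal ensembles** ([B, Proposition 2.2]). Suppose a probability density with respect to $\lambda^{\otimes N}$ is proportional to $\det[u_l(x_m)]\det[v_l(x_m)]$, with all products $u_lv_m$ integrable. Then the Gram matrix $[\int u_lv_m\,d\lambda]$ is invertible and the process is determinantal. Its kernel, as a function of $x$ for fixed $y$, is the unique $h\in\operatorname{span}(u_l)$ with $\int hv_l\,d\lambda=v_l(y)$ for all $l$.

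Until §3.6 the $a_l$ are distinct. We assume $\sigma\ge1$. The letter $C$ denotes constants depending only on $n,\nu,k,R$, and $\mathcal P_m$ is the space of polynomials of degree less than $m$.

The power series gives $|\phi^{(j)}(z)|\le e^{\sqrt{|z|}}$ for all $j$. Hence, for complex $|x|\le R+1$, $u\in\mathbb C$, $0\le j\le n$ and $t>0$,
$$|\partial_u^j\phi(xu)|\le Ce^{|u-1|/16},\qquad t^\nu\le Ce^{|t-1|/8}.\tag{5}$$

### 3.1 The kernel solves an interpolation problem

Put $\theta_l=-a_l/\Xi\le0$. By (F1), the points $x_m=4\tau\xi_m$ of the massive model have density, with respect to $\lambda^{\otimes N}$, proportional to
$$\Delta(x)\prod_mQ(x_m)e^{-x_m/(4\tau)}\cdot\det[\phi(\theta_lx_m)].$$
Introduce the Hankel transform
$$\mathcal Hh(x)=\int_0^\infty\phi(xt)h(t)\,d\lambda(t).$$
By (F2), $K_N(\cdot,y)$ is the unique function $h$ such that

- **(i)** $h\in e^{-x/(4\tau)}\mathcal P_{N+n}$;
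- **(ii)** $\mathcal Hh(\theta_l)=\phi(y\theta_l)$ for $l=1,\dots,N$;
- **(iii)** $h/Q$ is entire.

Termwise integration gives $\mathcal H[e^{-ct/2}](x)=c^{-\nu-1}e^{-x/(2c)}$ for $c>0$ and $x\in\mathbb C$. So $\mathcal H^2$ fixes $e^{-ct/2}$. Differentiate both identities repeatedly in $c$ and set $c=2\tau$. This shows that $\mathcal H$ maps $e^{-\tau t}\mathcal P_m$ into $e^{-x/(4\tau)}\mathcal P_m$, and that $\mathcal H^2$ is the identity on $e^{-\tau t}\mathcal P_m$.

With $E(z)=(1+z)e^{-z}$, define
$$G(t)=\prod_lE\big(p_l(t-1)\big)=e^{-\tau(t-1)}\prod_lp_l(t-\theta_l),$$
$$L_y(t)=\sum_l\frac{G(t)\,\phi(y\theta_l)}{G'(\theta_l)(t-\theta_l)}.$$
Every function in $L_y+G\mathcal P_n$ lies in $e^{-\tau t}\mathcal P_{N+n}$ and equals $\phi(y\theta_l)$ at $\theta_l$. Its Hankel transform therefore satisfies (i) and (ii). Set
$$B_N(\cdot,y)=\mathcal HL_y,\qquad V_N=\mathcal H(G\mathcal P_n).$$
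We have proved:

$(\ast)$ *If $h\in B_N(\cdot,y)+V_N$ and $h/Q$ is entire, then $h=K_N(\cdot,y)$.*

We next show that $B_N$ is close to $B$, and that $V_N$ contains functions close to $f_0,\dots,f_{n-1}$. Neither statement involves the values of the masses.

### 3.2 Bounds on $G$

Let $\omega=e^{2\pi\mathrm i/3}$.

**Lemma 1.** *We have*
$$\begin{aligned}0<G(1+s)&\le2e^{-\sigma|s|/2}&&(s>-1),\\ G(1+s)&\ge\tfrac12&&(0\le s\le1/\sigma),\\ |G(1+\omega^{\pm1}r)|^{-1}&\le2e^{-\sigma r/4}&&(r\ge0).\end{aligned}$$

*Proof.* For $s>-1$,
$$-\log G(1+s)=\int_0^s\sum_l\frac{p_l^2\,v}{1+p_lv}\,dv.$$
On the range of integration $0<1+p_lv\le1+\sigma|s|$. So the integral is at least
$$\frac{\sigma^2s^2}{2(1+\sigma|s|)}\ge\frac{\sigma|s|-1}2.$$
For $s\ge0$ it is at most $\sigma^2s^2/2$. Since $e^{1/2}<2$, the first two bounds follow.

Next, $E(r)E(\omega r)E(\bar\omega r)=1+r^3\ge1$ for $r\geq0$. Hence $|G(1+\omega^{\pm1}r)|^{-2}\le G(1+r)$, and the third bound follows from the first. ∎

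### 3.3 Interpolation is close to truncation

**Lemma 2.** *For complex $|x|,|y|\le R+1$, we have $|B_N(x,y)-B(x,y)|\le C/\sigma$.*

*Proof.* Let $\Gamma$ consist of the two rays $u=1+\omega^{\pm1}r$, $r\ge0$, oriented upwards. The sector to its left contains $(-\infty,1)$. In that sector $1/G(u)$ decays exponentially at infinity, while $|\phi(yu)|\le e^{\sqrt{|yu|}}$. For $t>0$, $t\ne1$, the residue theorem therefore gives
$$\frac1{2\pi\mathrm i}\int_\Gamma\frac{G(t)}{G(u)}\,\frac{\phi(yu)}{t-u}\,du=L_y(t)-\phi(yt)\mathbf 1_{t<1}.$$
Apply $\mathcal H$ and use (2):
$$B_N(x,y)-B(x,y)=\frac1{2\pi\mathrm i}\int_0^\infty\!\!\int_\Gamma\frac{G(t)}{G(u)}\,\frac{\phi(xt)\phi(yu)}{t-u}\,du\,d\lambda(t).$$
For $t=1+s$ and $u=1+\omega^{\pm1}r$ we have $|t-u|^2=s^2+sr+r^2\ge|s|r$. By (5) and Lemma 1, the right side is bounded in modulus by
$$C\int_{-\infty}^\infty\frac{e^{-\sigma|s|/4}}{\sqrt{|s|}}\,ds\int_0^\infty\frac{e^{-\sigma r/8}}{\sqrt r}\,dr.$$
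Each integral is a constant times $\sigma^{-1/2}$. ∎

### 3.4 Least squares is close to Taylor approximation

**Lemma 3.** *There are $g_0,\dots,g_{n-1}\in V_N$ with $|g_j(x)-f_j(x)|\le C/\sigma$ for complex $|x|\le R+1$.*

*Proof.* Assume $n\ge1$, and work in $L^2(G\,d\lambda)$. Let $\Pi_x$ be the orthogonal projection of $t\mapsto\phi(xt)$ onto $\mathcal P_n$. Define
$$g_j(x)=(-2\partial_t)^j\,\Pi_x(t)\big|_{t=1}.$$
If $e_1,\dots,e_n$ is a real orthonormal basis of $\mathcal P_n$, then $\Pi_x=\sum_i\mathcal H[Ge_i](x)\,e_i$. Thus $g_j\in V_N$.

Let $T_x\in\mathcal P_n$ be the Taylor polynomial of $t\mapsto\phi(xt)$ at $t=1$, and let $q=\Pi_x-T_x$. By the definition of $f_j$,
$$g_j(x)-f_j(x)=(-2)^jq^{(j)}(1).$$
The polynomial $q$ is the projection of the Taylor remainder $\phi(xt)-T_x(t)$. By (5), this remainder has modulus at most $C|s|^ne^{|s|/16}$ at $t=1+s$. A projection does not increase norms, so (5) and Lemma 1 give
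$$\frac14\int_1^{1+1/\sigma}|q|^2\,dt\le\int_0^\infty|q|^2G\,d\lambda\le C\int_{-\infty}^\infty s^{2n}e^{-\sigma|s|/4}\,ds\le C\sigma^{-2n-1}.$$
Hence the polynomial $v\mapsto q(1+v/\sigma)$ has norm at most $C\sigma^{-n}$ in $L^2[0,1]$. All norms on $\mathcal P_n$ are equivalent, so its coefficients $q^{(j)}(1)\sigma^{-j}/j!$ are also bounded by $C\sigma^{-n}$. Therefore $|q^{(j)}(1)|\le C\sigma^{j-n}\le C/\sigma$ for $j<n$. ∎

### 3.5 Inserting the masses

To treat distinct and coinciding masses together, we use the divided differences
$$\delta_ih=\frac1{2\pi\mathrm i}\oint_{|z|=R+1}\frac{h(z)\,dz}{(z-w_1)\cdots(z-w_i)},\qquad i=1,\dots,n,$$
of an entire function $h$. They satisfy $|\delta_ih|\le(R+1)\max_{|z|=R+1}|h(z)|$. By Newton's interpolation formula, they all vanish exactly when $h/Q$ is entire.

Row operations remove a factor $\Delta(w)$ from both determinants in (3). They give $Z_n(w)=\det[\delta_if_j]$ and
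$$K(x,y)=\frac1{\det[\delta_if_j]}\det\begin{pmatrix}B(x,y)&f_j(x)\\ \delta_iB(\cdot,y)&\delta_if_j\end{pmatrix}.\tag{6}$$

We claim that the denominator is bounded away from zero. Write $\phi(-z)=\sum_lc_lz^l$, where all $c_l>0$. Then
$$f_j(-z)=(-2)^j\sum_lc_l\,l(l-1)\cdots(l-j+1)\,z^l.$$
With $z_i=\mu_i^2\ge0$, the Cauchy–Binet formula gives
$$Z_n(w)=2^{n(n-1)/2}\sum_{0\le l_1<\dots<l_n}c_{l_1}\cdots c_{l_n}\,\Delta(l_1,\dots,l_n)\,\frac{\det[z_i^{l_m}]_{i,m=1}^n}{\Delta(z)}.$$
The last quotient is a Schur polynomial, so it has non-negative coefficients. It equals $1$ for $(l_1,\dots,l_n)=(0,\dots,n-1)$. Hence $Z_n(w)\ge Z_n(0)>0$.

Now replace $B$ by $B_N$ and $f_j$ by $g_j$ throughout the right side of (6), and call the result $h(x)$. The original entries are bounded by $C$, and by Lemmas 2 and 3 each changes by at most $C/\sigma$. For $\sigma$ larger than a suitable $\sigma_0$, the new denominator therefore has modulus at least $Z_n(0)/2$, and
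$$|h(x)-K(x,y)|\le C/\sigma\qquad(0\le x,y\le R).$$
Expansion along the first row shows that $h\in B_N(\cdot,y)+V_N$. Also $\delta_ih=0$ for each $i$, because applying $\delta_i$ to the first row produces two equal rows. By $(\ast)$, $h=K_N(\cdot,y)$. This proves (a).

### 3.6 Proof of (b)

For distinct $a_l$, take $k\times k$ determinants in (a) and use $d\lambda=\zeta^{2\nu+1}d\zeta$.

The general case follows by continuity in $A$ at fixed $N$. Indeed, the unnormalised density of the singular values is the density for $A=0$ multiplied by the Haar average of $\exp(2\operatorname{Re}\operatorname{Tr}USVA^*)$ over unitary $U,V$. Here $S$ is the rectangular diagonal matrix of singular values. The average is continuous in $A$ and $S$, and is at most $\exp(2\|A\|\sum_m\sqrt{\xi_m})$. The numbers $\Xi$ and $\sigma$ are continuous on the open set $\{t_c>1\}$. By dominated convergence, so is $\rho_k^N$. Since $C$ and $\sigma_0$ do not depend on $A$, the bound passes to the limit. ∎

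## 4. Proof of Theorem 2

By continuity we may assume that all the points $x_\alpha,y_\beta,w_i$ are distinct and that every $f_0(y_\beta)\ne0$.

Let $F$ be the $(k+n)\times(k+n)$ determinant in (4). By (3), the Schur complement of its block $[f_j(w_i)]$ is the matrix $[K(x_\alpha,y_\beta)]$. This proves the first equality.

For the second, let $z=(x_1,\dots,x_k,w_1,\dots,w_n)$, and put
$$Y(u)=\prod_\beta(y_\beta-u),\qquad Y_\beta(u)=\frac{Y(u)}{y_\beta-u},\qquad \varepsilon=(-1)^{k(k-1)/2}.$$
Note that $\prod_\beta Y_\beta(y_\beta)=\varepsilon\Delta(y)^2$. We perform column operations on $D_{n+2k}(y,z)$, regarding each column as a function of the row variable $u$.

**Step 1.** By (1), $-uf_j$ equals $f_{j+2}$ plus a constant multiple of $f_{j+1}$. So a unitriangular transformation turns the columns $f_0,\dots,f_{n+2k-1}$ into
$$f_0,\ f_1,\ (-u)f_0,\ (-u)f_1,\ \dots,\ (-u)^{k-1}f_0,\ (-u)^{k-1}f_1,\ \ Yf_0,\ \dots,\ Yf_{n-1}.$$

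**Step 2.** In $\mathcal P_k$, the change from the basis $1,-u,\dots,(-u)^{k-1}$ to the basis $Y_1,\dots,Y_k$ has determinant $\Delta(y)$. To see this, evaluate both bases at $y_1,\dots,y_k$; the determinants are $\varepsilon\Delta(y)$ and $\varepsilon\Delta(y)^2$. So replacing the first $2k$ columns by the pairs $(Y_\beta f_0,\,Y_\beta f_1)$ multiplies the determinant by $\Delta(y)^2$.

**Step 3.** By an operation of determinant one, replace each such pair by
$$\frac{Y_\beta f_0}{f_0(y_\beta)},\qquad f_0(y_\beta)Y_\beta f_1-f_1(y_\beta)Y_\beta f_0=-Y\,B(\cdot,y_\beta).$$
The last equality is (2). Then move the first members of the $k$ pairs to the front, which gives the sign $\varepsilon$.

The last $k+n$ columns now contain the factor $Y$, so they vanish in the rows $y_1,\dots,y_k$. In those rows the first $k$ columns form the diagonal matrix with entries $Y_\beta(y_\beta)$. The matrix is thus block triangular, and
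$$\Delta(y)^2D_{n+2k}(y,z)=\varepsilon\cdot\varepsilon\Delta(y)^2\cdot(-1)^kF\prod_{m=1}^{k+n}Y(z_m).$$
Sorting the factors of the Vandermonde product gives
$$\Delta(y,z)=(-1)^k\,\Delta(x)\Delta(y)\Delta(w)\prod_\alpha Q(x_\alpha)\prod_{m=1}^{k+n}Y(z_m),$$
where the sign arises as $(-1)^{k(k+n)+kn}$. Divide the two identities and use the symmetry of $Z_{n+2k}$:
$$F=\Delta(x)\Delta(y)\Delta(w)\prod_\alpha Q(x_\alpha)\;Z_{n+2k}(x,y,w).$$
Division by $D_n(w)=\Delta(w)Z_n(w)$ completes the proof. ∎

The consistency conditions of [AD, BMM], which [AW] use as an input, now follow as a corollary: substitute the case $k=1$ of (4) into the left side of (4).
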